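\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Unique continuation and generalized Newtonian fluids]
{Unique continuation characterizes the Navier-Stokes equations among
generalized Newtonian fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an incompressible fluid in three dimensions whose viscosity is a smooth
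function of the shear rate, we prove that lateral Cauchy data determine the
flow if and only if the viscosity is constant. For every non-constant law we
construct two different smooth flows which are driven by the same force and
coincide outside a cylinder at all times. Unique continuation also fails for
the equations linearized at a suitable smooth flow, so that the Carleman
estimates for the Navier-Stokes equations extend to none of these fluids.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om$ is a bounded domain of class $C^\infty$ in $\R^3$, $\Gamma$ is
a non-empty relatively open part of $\pa\Om$, and $Q=\Om\times(0,T)$ with $T>0$.
We write
$$
x=(x',x_3),\quad r=|x'|,\quad Dv=\tfrac12(\nabla v+(\nabla v)^T),\quad
|Dv|^2=Dv:Dv .
$$
Given a positive function $\mu\in C^\infty(0,\infty)$, we consider
\begin{equation}
\left\{\begin{array}{l}
\pa_tv+(v\cdot\nabla)v-\dv\bigl(2\mu(|Dv|^2)Dv\bigr)+\nabla p=F(x,t),\\
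\dv v=0 .
\end{array}\right. \tag{1.1}
\end{equation}
These are the equations of a generalized Newtonian fluid (see M\'alek, Ne\v{c}as,
Rokyta and R\r{u}\v{z}i\v{c}ka \cite{MNRR}). For constant $\mu$ they are the
Navier-Stokes equations. By a {\it smooth flow} we mean a $C^\infty$ solution
$(v,p)$. If $\mu$ does not extend smoothly to $0$, we also require that $Dv$ have
no zeros. Thus the force of a smooth flow is of class $C^\infty$.

We study the following question.

\medskip\noindent
{\bf Lateral Cauchy problem.}
{\it Let two smooth flows on $\overline Q$ have the same force, and let their
velocities and pressures agree on $\Gamma\times(0,T)$ together with all
derivatives. Do the velocities agree in $Q$?}
\medskip

For constant $\mu$ the answer is yes. The difference of the flows solves
\begin{equation}
\pa_tw-\mu\Delta w+(A\cdot\nabla)w+(w\cdot\nabla)B+\nabla\pi=0,\qquad \dv w=0
\tag{1.2}
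\end{equation}
with smooth $A$, $B$, and a smooth solution to (1.2) whose derivatives of all orders
vanish on $\Gamma\times(0,T)$ satisfies $w=0$ in $Q$. For unique continuation
for such systems we refer to Fabre \cite{Fab} and Fabre and Lebeau \cite{FL}.
Carleman estimates and conditional stability for the lateral Cauchy problem are in
Bellassoued, Imanuvilov and Yamamoto \cite{BIY} and in Imanuvilov, Lorenzi and
Yamamoto \cite{ILY}, which is our starting point. See also Badra, Caubet and
Dard\'e \cite{BCD} for the stationary case, and Lin and Wang \cite{LW} for a
prescribed variable scalar viscosity. Carleman estimates are also the basis for
the inverse source problems in \cite{ILY} and for the controllability to
trajectories in Fern\'andez-Cara, Guerrero, Imanuvilov and Puel \cite{FGIP}.

Much less is known about how far this theory extends beyond the Newtonian law.
Fern\'andez-Cara, L\'{\i}maco and de Menezes \cite{FLM} and Guerrero and Takahashi
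\cite{GT} treat viscosities which depend on an integral of the solution, and so
are independent of $x$. De Carvalho, L\'{\i}maco, Menezes and Thamsten \cite{CLMT}
prove local null controllability for a class of shear-dependent viscosities. In these
works the principal part of the linearization is the Stokes operator, up to a
nonlocal term. The linearization of (1.1) at a general flow $v$ is instead the
anisotropic system
\begin{equation}
\left\{\begin{array}{l}
\pa_tw-\dv\bigl(2\mu(|Dv|^2)Dw+4\mu'(|Dv|^2)(Dv:Dw)Dv\bigr)\\
\qquad+(v\cdot\nabla)w+(w\cdot\nabla)v+\nabla\pi=0,\\
\dv w=0 .
\end{array}\right. \tag{1.3}
\end{equation}
To our knowledge, unique continuation for general smooth flows has not been proved
or disproved for any non-constant $\mu$. We show that
\begin{itemize}
\item it fails for the nonlinear equations (1.1) for every non-constant $\mu$;
\item the flow is not determined even by data on all of the boundary except a
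suitable arbitrarily small piece;
\item no Carleman estimate of the type in \cite{BIY}, \cite{ILY} holds for (1.3)
in general.
\end{itemize}

The basic result is the following.

\medskip\noindent
{\bf Theorem 1 (failure of unique continuation).}\\
{\it Let $\mu$ be non-constant and let $R>0$. Then there exist $\delta\in(0,R)$ and
smooth flows $(v^{(1)},p^{(1)})$, $(v^{(2)},p^{(2)})$ in $\{r>R-\delta\}\times\R$,
$2\pi$-periodic in $t$ and with the same force, such that
$$
v^{(1)}=v^{(2)},\quad p^{(1)}=p^{(2)}\qquad\mbox{for } r\ge R,
$$
while for every $t$ the support of $\rot(v^{(2)}-v^{(1)})(\cdot,t)$ is the whole
shell $\{R-\delta<r\le R\}$.}
\medskip

For the lateral Cauchy problem we assume that
\begin{equation}
\mbox{$\pa\Om$ has a positive principal curvature at some
$x_0\in\pa\Om\setminus\overline\Gamma$.} \tag{1.4}
\end{equation}
The sign is chosen so that balls have positive curvatures. Every bounded smooth
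domain has boundary points with a positive principal curvature. For a ball, (1.4)
only says that $\overline\Gamma\ne\pa\Om$.

\medskip\noindent
{\bf Theorem 2 (lateral Cauchy problem).}\\
{\it Under (1.4), the answer to the lateral Cauchy problem is affirmative for all
pairs of smooth flows if and only if $\mu$ is constant.

More precisely, let $\mu$ be non-constant and let $\mathcal U$ be any neighborhood
of $x_0$. Then there are two smooth flows on $\overline\Om\times\R$ with the same
force which coincide in $(\overline\Om\setminus\mathcal U)\times\R$ and whose
vorticities are different at every time. If $\mu$ extends smoothly to $0$, then both
flows and the force can be taken to vanish outside $\mathcal U$.}

\medskip\noindent
{\bf Theorem 3 (linearized equations).}\\
{\it Let $\mu$ be non-constant and assume (1.4). Then there are a smooth flow $(v,p)$
and a smooth solution $(w,\pi)$ to (1.3) on $\overline Q$ such that $(w,\pi)$
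vanishes near $\overline\Gamma\times[0,T]$ and $w(\cdot,t)\not\equiv0$ for every $t$.
Moreover let $\varphi\in C(\overline Q)$ satisfy, for some $t_0\in(0,T)$,
\begin{equation}
\varphi(x,t_0)>\max_{\pa Q\setminus(\Gamma\times(0,T))}\varphi,\qquad x\in\Om .
\tag{1.5}
\end{equation}
Then there are no constants $C$, $m$ such that, for all large $s$,
\begin{equation}
\int_Q|w|^2e^{2s\varphi}dxdt\le Cs^m\sum_{|\alpha|\le m}\int_{\pa Q}
(|\pa_{x,t}^\alpha w|^2+|\pa_{x,t}^\alpha\pi|^2)e^{2s\varphi}dS . \tag{1.6}
\end{equation}}

Condition (1.5) holds for the weights $e^{\la(d(x)-\beta(t-t_0)^2)}$ used in
\cite{ILY}, where $d>0$ in $\Om$, $d=0$ on $\pa\Om\setminus\Gamma$ and $\beta$ is
large.

\medskip\noindent
{\bf Remark 1 (plane flows).}
If $\mu\in C^\infty[0,\infty)$, $\mu(0)>0$ and $\mu'(0)\ne0$, then the
counterexamples in Theorems 1--3 also exist in two dimensions. In that case (1.4)
can be replaced by $x_0\in\pa\Om\setminus\overline\Gamma$. The proofs are the same:
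one takes $s_0=0$ in Section 2.1 and omits $x_3$.

\medskip\noindent
{\bf Example.}
Let $\mu_0\ge0$, $\mu_1>0$, $m>1$ and $m\ne2$. The theorems apply to
$$
\mu(s)=\mu_0+\mu_1s^{(m-2)/2}\qquad\mbox{and}\qquad
\mu(s)=\mu_0+\mu_1(1+s)^{(m-2)/2}.
$$
The first family contains the power law and the models of Ladyzhenskaya and
Smagorinsky. The second is the Carreau law, to which Remark 1 also applies. All these
stresses are strictly monotone, and $m$ may be arbitrarily close to $2$. The
degeneracy of the power law at $Dv=0$ plays no role.
\medskip

The proof has two parts. First we join exponential solutions of increasing
frequencies in thinner and thinner layers. This idea is due to Cohen \cite{Co} and
Pli\'s \cite{Pl}; see also H\"ormander \cite{Ho} and Alinhac \cite{Al}. The use of
non-smooth double characteristic roots goes back to the fourth-order example in
\cite{Pl}. In those works the error is absorbed into a coefficient which one is free
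to choose, and (1.1) contains no such coefficient. In the second part we therefore
remove the error by changing the two flows themselves. Solving an underdetermined
equation through a right inverse of its linearization is in the spirit of Gromov
\cite{Gr} and Coron and Lissy \cite{CL}, although our right inverse comes from
Fourier analysis rather than algebraic elimination. For non-uniqueness in other
nonlinear Cauchy problems, see M\'etivier \cite{Me}. Apart from standard tools, the
only result that we quote is the uniqueness for (1.2) stated above.

Theorems 1, 2 and 3 are proved in Sections 2, 3 and 4. Section 5 contains remarks on
the scope of the results, and Section 6 contains the proof of an algebraic lemma.

\section{Proof of Theorem 1}

\noindent
{\bf 2.1. Reduction to a scalar equation.}

We fix $s_0>0$ with $\mu'(s_0)\ne0$ and set $\gamma=\sqrt{s_0/6}$. For
$\Psi=\Psi(x',t)$ we define the divergence-free field
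$$
V[\Psi]=(\nabla^\perp\Psi-\gamma x',\,2\gamma x_3),\qquad
\nabla^\perp=(-\pa_2,\pa_1).
$$
In the rest of this section, $\nabla$, $\Delta$ and $\dv$ act in the plane. The dot
denotes the bilinear product on $\C^2$, $\zeta^2=\zeta\cdot\zeta$, and $[\zeta]_j$
is the $j$-th component of $\zeta$. We set
$$
\cD=(\pa_1^2-\pa_2^2,\,2\pa_1\pa_2),\qquad
\cD\zeta=([\zeta]_1^2-[\zeta]_2^2,\,2[\zeta]_1[\zeta]_2),
$$
$$
S(Y)=\mu(s_0+\tfrac12|Y|^2)\,Y,\qquad Y\in\R^2 .
$$
We have $|DV[\Psi]|^2=s_0+\frac12|\cD\Psi|^2$. Substitute $v=V[\Psi]$ and $p=0$ into
the left-hand side of the first equation in (1.1). The third component is
$4\gamma^2x_3$. The first two components do not depend on $x_3$, and their planar
rotation is
$$
N(\Psi)=\pa_t\Delta\Psi+\dv\bigl((\nabla^\perp\Psi-\gamma x')\Delta\Psi\bigr)
-\cD\cdot S(\cD\Psi).
$$
The operator $N$ commutes with rotations about the origin.

It suffices to find $\Psi$ and $\psi$ in $\{r>R-\delta\}$, with $\nabla\Psi$ and
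$\psi$ smooth, single-valued and $2\pi$-periodic in $t$, such that
\begin{equation}
\begin{gathered}
N(\Psi+\psi)=N(\Psi),\qquad \psi=0\ \mbox{ for } r\ge R,\\
\operatorname{supp}\Delta\psi(\cdot,t)=\{R-\delta<r\le R\}\ \mbox{ for all } t .
\end{gathered}\tag{2.1}
\end{equation}
Indeed, take $v^{(1)}=V[\Psi]$, $p^{(1)}=0$, $v^{(2)}=V[\Psi+\psi]$, and define $F$ by
the first flow. Then the residual of $v^{(2)}$ is a planar field with zero rotation
which vanishes for $r\ge R$. It has zero circulation around the origin, and so it
equals $-\nabla p^{(2)}$ for a unique smooth $p^{(2)}$ vanishing for $r\ge R$.

\medskip\noindent
{\bf 2.2. A steady flow with branching characteristic roots.}

Let $Y=\rho e$, where $\rho>0$ is small and $e=(\cos\vartheta,\sin\vartheta)$. We
evaluate $\mu$ and its derivatives at $s_0+\rho^2/2$, and set
$$
\kappa=\rho^2\mu'/\mu,\qquad \ep=\sqrt{|\kappa|}.
$$
Then $\rho$ is a smooth function of $\ep$ up to $\ep=0$, with $\rho'(0)>0$. Since
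$S'(Y)=\mu(I+\kappa\,e\otimes e)$, the operator $\pa_t\Delta-\cD\cdot S'(Y)\cD$
multiplies $\exp(\zeta\cdot x'+i\omega t)$ by
$$
\Pi(\zeta,\omega)=i\omega\zeta^2-\mu\bigl((\zeta^2)^2+\kappa(e\cdot\cD\zeta)^2\bigr).
$$
In particular $\Pi((i,\la),\omega)=(\la^2-1)(i\omega-\mu\sigma(\la))$, where
$$
\sigma(\la)=\la^2-1+\frac{\kappa}{4}\,
\frac{\bigl(e^{-i\vartheta}(\la+1)^2+e^{i\vartheta}(\la-1)^2\bigr)^2}{\la^2-1}.
$$
We set $\vartheta_0=\pi/2$ if $\mu'(s_0)>0$, and $\vartheta_0=0$ if $\mu'(s_0)<0$.

\medskip\noindent
{\bf Lemma 1.}\\
{\it There are functions
$$
\vartheta=\vartheta_0+\ep+O(\ep^2),\quad c_*=4\ep+O(\ep^2),\quad
\la_*=1+i\ep+O(\ep^2),
$$
smooth up to $\ep=0$ and with $\vartheta$, $c_*$ real, such that for small $\ep>0$}
$$
\sigma(\la_*)=ic_*,\qquad\sigma'(\la_*)=0,\qquad\ep\sigma''(\la_*)=-4i+O(\ep).
$$

\noindent{\bf Proof.}
Write $\vartheta=\vartheta_0+h$ and $\la=1+\ep z$. For either sign of $\mu'(s_0)$ we
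have $\kappa e^{-2i\vartheta}=-\ep^2e^{-2ih}$, and so
$$
\sigma/\ep=2z-2e^{-2ih}z^{-1}+\ep(z^2-3e^{-2ih})+O(\ep^2).
$$
This function is smooth near $(z,h,\ep)=(i,0,0)$ and holomorphic in $z$. At that point
its first two $z$-derivatives are $0$ and $-4i$. Hence it has a critical point
$z=ie^{-ih}+O(\ep)$, with the critical value $4ie^{-ih}-4\ep e^{-2ih}+O(\ep^2)$.
The real part of this value is $4\sin h-4\ep\cos2h+O(\ep^2)$. By the implicit
function theorem it vanishes for a smooth $h=\ep+O(\ep^2)$. $\blacksquare$
\medskip

Let $Y(\ep)=\rho e$ with this choice of $\vartheta$. Up to a positive factor,
$[Y(\ep)]_2$ is either $\ep+O(\ep^2)$ or $\ep^2+O(\ep^3)$. Thus $[Y(\ep)]_2$ and
$\mu c_*$ are positive and have positive derivatives for small $\ep>0$. We fix such a
value $\ep_0$, so small that Lemma 4 below holds for $\ep=\ep_0$.

We use polar coordinates $(r,\theta)$, the depth $y=R-r$, and the positively oriented
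frame $(e_\theta,-e_r)$. For $\overline\Psi=a_0\theta+\Psi_1(r)$ we have in this frame
$$
\cD\overline\Psi=(\Psi_1'/r-\Psi_1'',\ 2a_0/r^2).
$$
We choose $a_0=R^2[Y(\ep_0)]_2/2$ and define $\ep(y)$ for small $|y|$ by
$[Y(\ep(y))]_2=2a_0/r^2$. Then $\ep(0)=\ep_0$ and $\ep'(0)>0$. Solving a linear
ordinary differential equation for $\Psi_1$, we obtain
$$
\cD\overline\Psi=Y(\ep(y))\qquad\mbox{for small } |y|.
$$
We extend $\Psi_1$ smoothly to all larger $r$. Now $\mu,\kappa,e,\la_*,c_*,\sigma$ and
$\Pi$ depend on $y$, and
$$
H(y):=\mu c_*/r^2\qquad\mbox{satisfies}\qquad H'(0)>0 .
$$
By Lemma 1 and the Morse lemma, there is a change of variable $\la=\Phi(\Xi,y)$ near
$\Xi=0$, $y=0$, holomorphic in $\Xi$ and smooth in $(\Xi,y)$, such that
\begin{equation}
\Phi(0,y)=\la_*,\qquad \sigma=ic_*-i\Xi^2,\qquad \re\pa_\Xi\Phi(0,0)>0. \tag{2.2}
\end{equation}
For the last property, note that $\pa_\Xi\Phi(0,0)^2=\frac{\ep_0}{2}(1+O(\ep_0))$.

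\medskip\noindent
{\bf 2.3. An approximate solution.}

Henceforth $t\in\R/2\pi\mathbb Z$, and $\mathcal L=N'(\overline\Psi)$ is the linearized
operator. In polar coordinates its coefficients depend only on $y$. For large $n$ we set
$$
y_n=n^{-1/2},\qquad d_n=n^{-3},\qquad I_n=[y_{n+1}-2d_{n+1},\,y_n+2d_n].
$$
Then $y_n-y_{n+1}\sim\frac12n^{-3/2}$, and $I_n$ meets only $I_{n-1}$ and $I_{n+1}$.
We call a sequence of functions on $I_n$ {\it moderate} if, for each $j$, their
$C^j(I_n)$-norms are bounded by a power of $n$.

\smallskip\noindent
{\bf First Step: the roots.}
For even $n$ we set
$$
m_n^0=1,\qquad l_n^0=H(y_{n+2}),\qquad \Lambda_n^0(y)=\Phi(\Xi_n(y),y)/r,
$$
$$
\Xi_n(y)=-r\sqrt{(H(y)-H(y_{n+2}))/\mu}.
$$
For odd $n$ we set
$$
m_n^0=0,\qquad l_n^0=2,\qquad
\Lambda_n^0(y)=(1+i)/\sqrt{\mu(1+\kappa\cos^2\vartheta)}.
$$
In both cases $\Lambda_n^0$ is a simple root of
$\Pi_n(y,\Lambda):=\Pi((im_n^0/r,\Lambda),l_n^0)$ on $I_n$. This is immediate for odd
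$n$. For even $n$ and $r\Lambda=\la=\Phi(\Xi,y)$, (2.2) gives
$$
\Pi_n=ir^{-2}(\la^2-1)\bigl(H(y_{n+2})-H(y)+\mu r^{-2}\Xi^2\bigr),
$$
and $|\Xi_n|$ is comparable to $n^{-3/4}$ on $I_n$. It also follows that $\Lambda_n^0$
and $1/\pa_\Lambda\Pi_n(y,\Lambda_n^0)$ are moderate, and that $g_n:=\re\Lambda_n^0$
satisfies
\begin{equation}
C^{-1}\le g_n\le C,\qquad |g_n'|\le Cn^{3/4}\qquad\mbox{on } I_n. \tag{2.3}
\end{equation}
For even $n$, the difference $\Xi_n(y_{n+1})-\Xi_n(y_n)$ is asymptotic to a positive
multiple of $n^{-3/4}$. Hence by (2.2) there is $c_0>0$ such that
\begin{equation}
\log\frac{g_n(y_{n+1})}{g_n(y_n)}=
\begin{cases}(c_0+o(1))\,n^{-3/4},& n\mbox{ even},\\
O(n^{-3/2}),& n\mbox{ odd}.\end{cases} \tag{2.4}
\end{equation}
Starting with the value $1$ at some large index, we define $k_n>0$ by
\begin{equation}
k_{n+1}g_{n+1}(y_{n+1})=(1-n^{-2})\,k_ng_n(y_{n+1}). \tag{2.5}
\end{equation}
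Then $k_{n+1}$ is comparable to $k_n$, and summation of (2.4) yields
\begin{equation}
\log k_n\sim2c_0n^{1/4}. \tag{2.6}
\end{equation}
In particular $k_n$ grows faster than every power of $n$.

\smallskip\noindent
{\bf Second Step: the modes.}
Let $m_n$ and $l_n$ be the integer parts of $k_nm_n^0$ and $k_n^2l_n^0$. For
$w=\exp(im_n\theta+il_nt+k_n\int^y\Lambda)$ we have
$$
k_n^{-4}w^{-1}\mathcal Lw=\mathcal E_n(\Lambda):=
\Pi_n(y,\Lambda)+k_n^{-1}\Pi_n^1(y,\Lambda,\Lambda',\Lambda'',\Lambda''').
$$
Here $\Pi_n^1$ is a polynomial of degree at most $4$ whose coefficients are bounded in
$C^\infty$ uniformly in $n$. We define
$$
\Lambda_n^{j+1}=\Lambda_n^j-\mathcal E_n(\Lambda_n^j)/\pa_\Lambda\Pi_n(y,\Lambda_n^0).
$$
By Taylor's formula and induction, $k_n(\Lambda_n^j-\Lambda_n^0)$ and
$k_n^{j+1}\mathcal E_n(\Lambda_n^j)$ are moderate for each fixed $j$. By (2.6) we can
let $j=j(n)\to\infty$ so slowly that $\Lambda_n:=\Lambda_n^{j(n)}$ satisfies, for
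large $n$,
\begin{equation}
\|\Lambda_n-\Lambda_n^0\|_{C^{j(n)}(I_n)}\le k_n^{-1/2},\qquad
\|\mathcal E_n(\Lambda_n)\|_{C^{j(n)}(I_n)}\le k_n^{-j(n)}. \tag{2.7}
\end{equation}
We set
$$
w_n=h_n\exp\Bigl(im_n\theta+il_nt+k_n\int_{y_n}^y\Lambda_n\Bigr),\qquad y\in I_n,
$$
where the constants $h_n>0$ are chosen so that $|w_n|=|w_{n+1}|$ at $y=y_{n+1}$. By
(2.3), (2.5) and (2.7), on $I_n\cap I_{n+1}$ we have
$$
\pa_y\log|w_n/w_{n+1}|=k_n\bigl(n^{-2}g_n(y_{n+1})+O(n^{-9/4})\bigr)\ge ck_nn^{-2}.
$$
Therefore, in this intersection and for large $n$,
\begin{equation}
\begin{aligned}
|w_n|&\le e^{-\sqrt{k_n}}\,|w_{n+1}| &&\mbox{if } y\le y_{n+1}-d_{n+1},\\
|w_{n+1}|&\le e^{-\sqrt{k_n}}\,|w_n| &&\mbox{if } y\ge y_{n+1}+d_{n+1}.
\end{aligned}\tag{2.8}
\end{equation}

\smallskip\noindent
{\bf Third Step: joining the modes.}
We choose moderate functions $0\le\chi_n\le1$, supported in the interior of $I_n$ and
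equal to $1$ on $[y_{n+1}-d_{n+1},y_n+d_n]$. For small $y>0$ we set
$$
\psi_0=\sum_n\chi_n\re w_n,\qquad W(y)=\sum_n\chi_n|w_n|,\qquad k(y)=W'(y)/W(y).
$$
With a point $P=(x_P',t_P)$ of small depth $y_P>0$ we associate the chart
$$
\Theta_P(X,\tau)=\Bigl(x'_P+\frac{X_1e_\theta(P)-X_2e_r(P)}{k(P)},\
t_P+\frac{\tau}{k(P)^2}\Bigr),\qquad (X,\tau)\in\R^2\times\R .
$$
We call a function {\it negligible} if it and each of its derivatives are $O(k^{-M})$
for every $M$ as $y\to0$. With the coefficients taken at $y=0$, we set
$$
\xi_1=\frac{(1,\im\la_*)}{\re\la_*},\quad \omega_1=\frac{\mu c_*}{(\re\la_*)^2},\quad
\xi_2=(0,1),\quad \omega_2=2\mu(1+\kappa\cos^2\vartheta),
$$
$$
a_A(X,\tau)=\re\sum_{j=1}^2A_je^{i(\xi_j\cdot X+\omega_j\tau)},\qquad
A=(A_1,A_2)\in\C^2 .
$$

\noindent
{\bf Lemma 2.}\\
{\it (i) Every sequence of points $P$ with $y_P\to0$ has a subsequence along which
$$
\frac{k\circ\Theta_P}{k(P)}\to1,\qquad\frac{W\circ\Theta_P}{W(P)}\to e^{X_2},\qquad
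\frac{\psi_0}{W}\circ\Theta_P\to a_A
$$
in $C^\infty_{\rm loc}(\R^3)$, for some $A$ with $|A_1|+|A_2|=1$.\\
(ii) We have $k\ge\exp(c_0y^{-1/2})$ and $W\le e^{-\sqrt k}$ for small $y$.\\
(iii) The functions $W^{-1}\mathcal L\psi_0$ and
$W^{-1}(N(\overline\Psi+\psi_0)-N(\overline\Psi))$ are negligible.}

\smallskip\noindent{\bf Proof.}
Let $y_P\in[y_{n+1},y_n]$. We first use the chart with $\widehat k=k_ng_n(y_P)$ in
place of $k(P)$. In it, $\widehat k(y-y_P)\to X_2$ and
$\widehat kR(\theta-\theta_P)\to X_1$ in $C^\infty_{\rm loc}$. On a fixed compact set
at most two consecutive modes $w_{n'}$ are present. By (2.3), (2.5) and (2.7), each of
them satisfies
$$
\frac{m_{n'}}{R\widehat k}\to[\xi_j]_1,\qquad
\frac{k_{n'}\Lambda_{n'}}{\widehat k}\to1+i[\xi_j]_2,\qquad
\frac{l_{n'}}{\widehat k^2}\to\omega_j,
$$
with $j=1$ for even $n'$ and $j=2$ for odd $n'$. In the chart, the derivatives of a
moderate function tend to $0$ by (2.6). Where $\chi_{n'}\ne1$, the mode $w_{n'}$ is
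exponentially smaller than the other mode by (2.8). We pass to a subsequence along
which the values of $\chi_{n'}w_{n'}/W$ at $P$ converge for each parity of $n'$. This
gives the second and third limits in (i) in the modified chart. The second limit
implies $k/\widehat k\to1$ in $C^\infty_{\rm loc}$, and (i) follows.

In particular $k$ is comparable to $k_n$ on $[y_{n+1},y_n]$. Thus (ii) follows from
(2.6) and
$$
\log W(y)\le C-\int_{y_n}^{y_{n-1}}k\le C-cn^{-3/2}k_n .
$$
Finally,
$\mathcal L\psi_0=\re\sum_n(\chi_nk_n^4\mathcal E_n(\Lambda_n)w_n+[\mathcal L,\chi_n]w_n)$.
By (i), each derivative of $1/W$ is $O(k^C/W)$. So (2.7) and (2.8) show that
$W^{-1}\mathcal L\psi_0$ is negligible. Each derivative of
$N(\overline\Psi+\psi_0)-N(\overline\Psi)-\mathcal L\psi_0$ is $O(k^CW^2)$, which with
(ii) proves (iii). $\blacksquare$

\medskip\noindent
{\bf 2.4. The limit operators.}

We look for a solution to (2.1) of the form
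$$
\psi=\psi_0+Wu,\qquad \Psi=\overline\Psi+k^{-2}\phi,\qquad U=(u,\phi),
$$
and we set $\cN(U)=(k^4W)^{-1}(N(\Psi+\psi)-N(\Psi))$. By Lemma 2, $\cN(0)$ is
negligible. For functions of $(X,\tau)$ let
$$
JU=\bigl((\pa_X^\alpha u)_{|\alpha|\le4},\ (\pa_\tau\pa_X^\alpha u)_{|\alpha|\le2},\
(\pa_X^\alpha\phi)_{|\alpha|\le4}\bigr).
$$
We have
\begin{equation}
\begin{aligned}
N(\Psi+\psi)-N(\Psi)={}&\pa_t\Delta\psi
-\cD\cdot\Bigl(\int_0^1S'(\cD\Psi+h\cD\psi)\,dh\ \cD\psi\Bigr)\\
&+\dv\bigl((\nabla^\perp\Psi-\gamma x')\Delta\psi
+\nabla^\perp\psi\,\Delta(\Psi+\psi)\bigr).
\end{aligned}\tag{2.9}
\end{equation}
Hence in the chart $\Theta_P$ we can write $\cN(U)=\mathcal G_P(X,\tau,JU)$ with a
smooth function $\mathcal G_P$. For bounded $JU$, the second line of (2.9) is
$O(k^3W)$, and $\cD\psi=O(k^2W)$. These bounds persist under differentiation in the
arguments of $\mathcal G_P$. So along the subsequences of Lemma 2 (i), $\mathcal G_P$
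converges in $C^\infty_{\rm loc}$ to the function which represents
$$
e^{-X_2}\bigl(\pa_\tau\Delta-\cD\cdot S'(Y+\cD\phi)\cD\bigr)\bigl(e^{X_2}(a_A+u)\bigr),
\qquad Y=Y(\ep_0).
$$
The linearization of this expression at $U=0$ is
$$
\cT_AU=e^{-X_2}\Bigl\{\bigl(\pa_\tau\Delta-\cD\cdot S'(Y)\cD\bigr)(e^{X_2}u)
-\cD\cdot S''(Y)[\cD(e^{X_2}a_A),\cD\phi]\Bigr\}.
$$
Since every sequence has such a subsequence, we obtain the following property.

\smallskip\noindent
{\bf (P)} {\it As $y_P\to0$, the functions $\mathcal G_P$ are bounded in
$C^\infty_{\rm loc}$. Moreover there are $A(P)$ with $|A_1|+|A_2|=1$ such that, in the
chart $\Theta_P$, the coefficients of $\cN'(0)-\cT_{A(P)}$ tend to $0$ in
$C^\infty_{\rm loc}(\R^3)$.}
\smallskip

Let $\mathcal X$ be the real Hilbert space of pairs $U$ with $JU\in L^2(\R^3)$. Then
$\cT_A:\mathcal X\to L^2(\R^3)$ is bounded, and we will show that it is onto. In the
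rest of Section 2.4 and in Section 6 we write $\ep$ for $\ep_0$.

We set $\bn_1=(1,0)$ and $\bn_2=(0,1)$. By Lemma 1,
\begin{equation}
\xi_1=(1,\ep)+O(\ep^2),\qquad\xi_2=\bn_2. \tag{2.10}
\end{equation}
We use the indices $j=\pm1,\pm2$, with $\bn_{-j}=-\bn_j$, $\xi_{-j}=-\xi_j$,
$\omega_{-j}=-\omega_j$ and $A_{-j}=\overline{A_j}$. Differentiating $S$, we find
$S''(Y)[Z_1,Z_2]\cdot Z_3=\rho\mu'\,\cB(Z_1,Z_2,Z_3)$ with the symmetric form
\begin{align*}
\cB(Z_1,Z_2,Z_3)={}&(e\cdot Z_1)(Z_2\cdot Z_3)+(e\cdot Z_2)(Z_1\cdot Z_3)
+(e\cdot Z_3)(Z_1\cdot Z_2)\\
&+\kappa_1(e\cdot Z_1)(e\cdot Z_2)(e\cdot Z_3),
\end{align*}
where $\kappa_1=\rho^2\mu''/\mu'=O(\ep^2)$ is real. For $\xi\in\R^2$ we set
$$
\zeta_j=i\xi_j+\bn_2,\qquad q=i\xi-\bn_2,\qquad
b_j(\xi)=\cB\bigl(\cD\zeta_j,\cD q,\cD(\xi+\xi_j)\bigr).
$$

\noindent
{\bf Lemma 3.}\\
{\it For each $C_1>0$ there is $C_2>0$ with the following property for all small
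$\ep>0$. If $j\in\{1,2\}$, $||\xi|-1|\le C_1\ep$, $\xi\cdot\bn_j\ge0$ and
$b_j(\xi)=0$, then}
$$
j=1,\qquad|\xi-\bn_1|\le C_2\ep,\qquad|[\xi]_2|\le C_2\ep^2,\qquad b_{-1}(\xi)\ne0 .
$$

The proof is a computation, which is given in Section 6.

\medskip\noindent
{\bf Lemma 4.}\\
{\it For all small $\ep>0$, the operator $\cT_A:\mathcal X\to L^2(\R^3)$ is onto for
every $A\ne0$.}

\smallskip\noindent{\bf Proof.}
We prove $\|z\|\le C\|\cT_A^*z\|_{\mathcal X}$ for real $z\in L^2(\R^3)$, where
$\|\cdot\|$ is the $L^2$-norm. Let $\widehat z(\xi,\omega)$ be the Fourier transform
and $\langle\xi\rangle^2=1+|\xi|^2$. By integration by parts, the symmetry of $\cB$,
and $\rho\mu'\ne0$, the norm $\|\cT_A^*z\|_{\mathcal X}$ is equivalent to
\begin{equation}
\Bigl\|\frac{\Pi(q,-\omega)\,\widehat z}
{\langle\xi\rangle^2(\langle\xi\rangle^2+|\omega|)}\Bigr\|
+\Bigl\|\langle\xi\rangle^{-4}\sum_{j=\pm1,\pm2}A_j\,
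(b_j\widehat z)(\xi-\xi_j,\omega-\omega_j)\Bigr\|. \tag{2.11}
\end{equation}
We call a set $O\subset\R^2$ {\it controlled} if
$\|\widehat z\|_{L^2(O\times\R)}\le C\|\cT_A^*z\|_{\mathcal X}$ with $C$ independent of
$z$. Let $K$ be the set of points which have no controlled neighborhood. Since $z$ is
real, $K=-K$.

\smallskip\noindent{\bf First Step.}
We have $\re q^2=1-|\xi|^2$. For $|\xi|\ne1$ we write
$$
\Pi(q,-\omega)=-q^2\bigl(i\omega+\mu(q^2+E_q)\bigr),\qquad
|E_q|=\Bigl|\frac{\kappa(e\cdot\cD q)^2}{q^2}\Bigr|
\le\frac{C\ep^2\langle\xi\rangle^4}{|1-|\xi|^2|},
$$
with an absolute constant $C$. Hence there is an absolute constant $C_1$ such that, for
small $\ep$, we have $|E_q|\le\frac12|1-|\xi|^2|$ outside the annulus
$\mathcal A=\{||\xi|-1|\le C_1\ep\}$. Outside $\mathcal A$, the quantities $|q^2|$,
$|\re(q^2+E_q)|$ and $|q^2+E_q|$ are therefore comparable to $\langle\xi\rangle^2$,
and so
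$$
|\Pi(q,-\omega)|\ge c_\ep\langle\xi\rangle^2(\langle\xi\rangle^2+|\omega|).
$$
Thus $\R^2\setminus\mathcal A$ is controlled and $K\subset\mathcal A$. As $\mathcal A$
is compact, it remains to show that $K$ is empty.

\smallskip\noindent{\bf Second Step.}
We record two facts. Let $O_j$ be the open disc with center $\bn_j$ and radius $1/2$.
These four discs are disjoint.

\smallskip
(a) {\it If $\xi\in K$ and $A_jb_j(\xi)\ne0$, then there are $l\ne j$ and $\xi'\in K$
with $A_l\ne0$ and $\xi+\xi_j=\xi'+\xi_l$.}

Otherwise we restrict the second norm in (2.11) to $O\times\R$, where $O$ is a small
disc around $\xi+\xi_j$. All the terms with an index other than $j$ are then bounded by
$C\|\cT_A^*z\|_{\mathcal X}$. Hence so is the $j$-th term, and $\xi\notin K$.

\smallskip
(b) {\it Let $\ep$ be small. If $\xi,\xi'\in\mathcal A$, $\xi\cdot\bn_j\ge0$, $l\ne j$
and $\xi+\xi_j=\xi'+\xi_l$, then $\xi\in O_l$ and $\xi'\in O_j$.}

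Indeed, in the limit $\ep\to0$ we obtain unit vectors with
$\xi+\bn_j=\xi'+\bn_l\ne0$. A non-zero vector in the plane is a sum of two unit vectors
in at most one way, up to order. So $\xi=\bn_l$ and $\xi'=\bn_j$, and (b) follows by
compactness.

\smallskip\noindent{\bf Third Step.}
We take $j=2$ if $A_2\ne0$, and $j=1$ otherwise. Then $A_j\ne0$.

Suppose that $\xi\in K\cap O_j$. If $b_j(\xi)\ne0$, then (a) and (b) give $\xi\in O_l$
with $l\ne j$, which is impossible. Hence $b_j(\xi)=0$. By Lemma 3 we have $j=1$, so
that $A_2=0$, and also $|\xi-\bn_1|\le C_2\ep$, $|[\xi]_2|\le C_2\ep^2$ and
$b_{-1}(\xi)\ne0$. We apply (a) with the index $-1$. Necessarily $l=1$, and so
$\xi-2\xi_1\in K$. Thus $\widetilde\xi:=2\xi_1-\xi$ belongs to $K\cap O_1$, and the same
reasoning gives $|[\widetilde\xi]_2|\le C_2\ep^2$. But
$[\xi]_2+[\widetilde\xi]_2=2\ep+O(\ep^2)$ by (2.10), which is a contradiction for small
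$\ep$. Therefore $K\cap O_j=\emptyset$.

Now suppose that $\xi\in K$. Since $K=-K$, we may assume $\xi\cdot\bn_j\ge0$. As
$\xi\notin O_j$, Lemma 3 gives $b_j(\xi)\ne0$. Then (a) and (b) produce a point
$\xi'\in K\cap O_j$, which is again a contradiction. $\blacksquare$
\medskip

By Lemma 4, $\cR_A=\cT_A^*(\cT_A\cT_A^*)^{-1}:L^2\to\mathcal X$ is a right inverse of
$\cT_A$. It depends smoothly on $A\ne0$ in the operator norm. Translation by
$h\in\R^3$ is unitary on both spaces and conjugates $\cT_A$ to $\cT_{A^h}$, where
$A^h_j=A_je^{i(\xi_j,\omega_j)\cdot h}$. So it conjugates $\cR_A$ to $\cR_{A^h}$.
Differentiating in $h$, we obtain the following property.

\smallskip\noindent
{\bf (R)} {\it The operator $\cR_A$ and each of its iterated commutators with
$\pa_{X_1},\pa_{X_2},\pa_\tau$ are bounded from $L^2$ to $\mathcal X$, uniformly for
$|A_1|+|A_2|=1$. In particular $\|J\cR_AG\|_{H^2(\R^3)}\le C\|G\|_{H^2(\R^3)}$.}

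\medskip\noindent
{\bf 2.5. The exact solution.}

\smallskip\noindent
{\bf First Step: an approximate right inverse.}
We will choose first a large $L\ge1$ and then a small $\delta>0$. Let $B_L$ be the ball
of radius $L$ around $0$ in $\R^3$, and let $B_L(P)=\Theta_P(B_L)$. If $B_L(P)$ meets
$B_L(P')$, then the transition map between the two charts is affine and does not mix
space and time. By Lemma 2 (i), its linear part tends to the identity as
$y_P,y_{P'}\to0$.

We take a maximal family of points $P_1,P_2,\dots$ in $\{0<y\le\delta\}$ for which the
sets $B_{L/8}(P_\nu)$ are disjoint. We write $\nu\sim\nu'$ if $B_L(P_\nu)$ meets
$B_L(P_{\nu'})$. For small $\delta$, the sets $B_{L/3}(P_\nu)$ cover
$\{0<y\le\delta\}$. By comparison of volumes, the number of $\nu'$ with $\nu'\sim\nu$ is
bounded by an absolute constant.

By dilating two fixed cut-off functions in the charts, we obtain $\beta_\nu$, supported
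in $B_{L/2}(P_\nu)$ and equal to $1$ on $B_{L/3}(P_\nu)$, and $\widetilde\eta_\nu$,
supported in $B_L(P_\nu)$ and equal to $1$ on $B_{L/2}(P_\nu)$. We set
$$
\eta_\nu=\beta_\nu\prod_{\nu'<\nu}(1-\beta_{\nu'}),\qquad \eta=\sum_\nu\eta_\nu .
$$
Then $\eta=1$ for $0<y\le\delta$. In the charts, the derivatives of order $j$ of
$\eta_\nu$ and $\widetilde\eta_\nu$ are $O(L^{-j})$. For a function $G$ on
$\bigcup_\nu B_L(P_\nu)$ we define
$$
\|G\|_\nu=\|G\circ\Theta_{P_\nu}\|_{H^2(B_L)},\qquad
\|G\|_\nu^*=\max_{\nu'\sim\nu}\|G\|_{\nu'},\qquad
\|G\|_{\rm ul}=\sup_\nu\|G\|_\nu,
$$
$$
\cR G=\sum_\nu\widetilde\eta_\nu\,\cR_{A(P_\nu)}(\eta_\nu G).
$$
Each term of the sum is computed in its own chart. By (R),
\begin{equation}
\|J\cR G\|_\nu\le C\|G\|_\nu^*, \tag{2.12}
\end{equation}
where $J$ is taken in the $\nu$-th chart. Moreover $\cN'(0)\cR G=\eta G+EG$, where
$$
EG=\sum_\nu\bigl\{(\cN'(0)-\cT_{A(P_\nu)})\widetilde\eta_\nu
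+[\cT_{A(P_\nu)},\widetilde\eta_\nu]\bigr\}\cR_{A(P_\nu)}(\eta_\nu G).
$$
Each term of $[\cT_A,\widetilde\eta_\nu]U$ is the product of a coefficient with bounded
derivatives, a derivative of $\widetilde\eta_\nu$ of positive order, and an entry of
$JU$. So (P) and (R) give
$$
\|EG\|_\nu\le(CL^{-1}+o(1))\|G\|_\nu^*\qquad\mbox{as }\delta\to0,
$$
uniformly in $\nu$ and with $C$ independent of $L$. We fix $L$ so that the factor on the
right-hand side is at most $1/8$ for all small $\delta$.

\smallskip\noindent
{\bf Second Step: iteration.}
We set $\cF(G)=\eta G-\cN(\cR G)$. Then
$$
\cF'(G)\dot G=-E\dot G-(\cN'(\cR G)-\cN'(0))\cR\dot G .
$$
In dimension three, $H^2(B_L)$ is an algebra on which composition with a smooth function
is locally Lipschitz. Hence by (P) and (2.12) there is $c_1>0$, independent of small
$\delta$, such that
\begin{equation}
\|\cF'(G)\dot G\|_\nu\le\tfrac14\|\dot G\|_\nu^*\qquad
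\mbox{if }\|G\|_{\rm ul}\le c_1. \tag{2.13}
\end{equation}
Since $\cF(0)=-\cN(0)$ is negligible, we can fix $\delta$ so that
$\|\cF(0)\|_{\rm ul}\le c_1/2$. The iterates $G_0=0$, $G_{j+1}=\cF(G_j)$ then stay in the
ball of radius $c_1$ and converge to a fixed point $G_\infty$. Where $\eta=1$, the
equation $\cF(G_\infty)=G_\infty$ reads
\begin{equation}
\cN(U)=0,\qquad U=(u,\phi):=\cR G_\infty . \tag{2.14}
\end{equation}

\smallskip\noindent
{\bf Third Step: regularity.}
The iterates are smooth by (R). Let $\pa^\alpha$ denote derivatives in the original
variables $(x',t)$, and let $K_\nu=k(P_\nu)$. We claim that
\begin{equation}
\sup_{j,\nu}K_\nu^M\|\pa^\alpha G_j\|_\nu<\infty\qquad
\mbox{for all $\alpha$ and $M$}. \tag{2.15}
\end{equation}
Let $G$ be an iterate. We set
$M_\nu=\max_{|\alpha'|<|\alpha|}\|\pa^{\alpha'}G\|_\nu^*$, and $M_\nu=0$ if $\alpha=0$.
In the $\nu$-th chart, $\pa_1,\pa_2,\pa_t$ are constant vector fields of size
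$O(K_\nu^2)$, and they commute with $J$. By the Leibniz rule and (R),
$$
\|J(\pa^\alpha\cR G-\cR\pa^\alpha G)\|_\nu\le C_\alpha K_\nu^{2|\alpha|}M_\nu .
$$
For $\alpha\ne0$ we apply $\pa^\alpha$ to the identity
$$
\cF(G)+\cN(0)=\eta G-\bigl(\mathcal G_{P_\nu}(\cdot,J\cR G)
-\mathcal G_{P_\nu}(\cdot,0)\bigr).
$$
The terms in which all the derivatives fall on one factor $G$ add up to
$\cF'(G)\pa^\alpha G$. The terms in which they all fall on the first argument of
$\mathcal G_{P_\nu}$ form a difference whose norm is $O(K_\nu^{2|\alpha|}M_\nu)$. Every
other term is a coefficient of norm $O(K_\nu^{2|\alpha|})$ times a product of between $1$
and $|\alpha|$ factors of norm $O(K_\nu^{2|\alpha|}M_\nu)$. Thus (2.13) yields
\begin{equation}
\|\pa^\alpha\cF(G)\|_\nu\le\tfrac14\|\pa^\alpha G\|_\nu^*+\|\pa^\alpha\cN(0)\|_\nu
+C_\alpha K_\nu^{C_\alpha}M_\nu(1+M_\nu)^{|\alpha|}. \tag{2.16}
\end{equation}
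For $\alpha=0$ this follows directly from (2.13).

We now prove (2.15) by induction on $|\alpha|$. Given $M$, we use the weights
$\varpi_\nu=\max\{1,(K_\nu/K_*)^M\}$. For $\nu'\sim\nu$ we have $K_\nu/K_{\nu'}\to1$ as
$K_\nu\to\infty$. So we can choose $K_*$ so large that $\varpi_\nu\le2\varpi_{\nu'}$
whenever $\nu\sim\nu'$. Since $\cN(0)$ is negligible, and by the induction hypothesis,
the last two terms in (2.16) are $O(K_\nu^{-M})$ uniformly in $j$. Therefore
$$
\sup_\nu\varpi_\nu\|\pa^\alpha G_{j+1}\|_\nu
\le\tfrac12\sup_\nu\varpi_\nu\|\pa^\alpha G_j\|_\nu+C_{\alpha,M}.
$$
As $G_0=0$, this proves (2.15). The bounds pass to $G_\infty$. By (R) and the Sobolev
embedding, $u$ and $\phi$ are smooth and negligible.

\smallskip\noindent
{\bf Fourth Step: conclusion.}
By Lemma 2 (i) and (ii), the functions $k^{-2}\phi$ and $\psi=\psi_0+Wu$ tend to $0$
with all their derivatives as $y\to0$. Their extensions by zero to $r\ge R$ are smooth,
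and (2.14) gives the first line of (2.1).

Suppose that there are points $P$ with $y_P\to0^+$ such that $\Delta\psi(\cdot,t_P)$
vanishes near $x'_P$. Along a subsequence, $\psi\circ\Theta_P/W(P)\to e^{X_2}a_A$ in
$C^\infty_{\rm loc}$ with $A\ne0$. Then the analytic function
$$
\Delta(e^{X_2}a_A)(X,0)=\frac12\sum_{j=\pm1,\pm2}A_j\zeta_j^2e^{\zeta_j\cdot X}
$$
vanishes to infinite order at $0$. This is impossible, because the four $\zeta_j$ are
distinct and $\zeta_j^2\ne0$. Hence the second line of (2.1) holds after we decrease
$\delta$. The proof of Theorem 1 is complete. $\blacksquare$

\section{Proof of Theorem 2}

If $\mu$ is constant, then the difference of the two flows solves (1.2), where $A$ and
$B$ are the two velocities. Its velocity vanishes by the uniqueness quoted in Section 1
(\cite{Fab}, \cite{BIY}, or \cite[Theorem 2]{ILY} with zero data).

Let $\mu$ be non-constant. We may assume that
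$\overline{\mathcal U}\cap\overline\Gamma=\emptyset$. Since (1.1) is invariant under
rigid motions, by (1.4) we may also assume that $x_0=0$ and that near $0$
$$
\Om=\{x_1>h(x_2,x_3)\},\qquad h(0)=0,\quad\nabla h(0)=0,\quad\pa_3^2h(0)>0 .
$$
We choose $R>0$ so small that, with some $c>0$,
\begin{equation}
h(x_2,x_3)+\frac{x_2^2}{2R}\ge c(x_2^2+x_3^2)\qquad\mbox{near } 0. \tag{3.1}
\end{equation}
Let $\delta$ be given by Theorem 1. We take $\varrho<\delta/4$ such that the ball
$\{|x|\le2\varrho\}$ lies in $\mathcal U$ and in the region where the above descriptions
hold.

For $0<d<\varrho$, we translate the flows of Theorem 1 so that the axis of the cylinder
is $\{x_1=d-R,\ x_2=0\}$. They are then defined for $|x'|\le2\varrho$. The closed solid
cylinder of radius $R$ is contained in $\{x_1\le d-x_2^2/(2R)\}$. By (3.1), its points
in $\overline\Om\cap\{|x|<\varrho\}$ satisfy
$$
c(x_2^2+x_3^2)\le d,\qquad h(x_2,x_3)\le x_1\le d .
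$$
We fix $d$ so small that all these points lie in $\{|x|<\varrho/2\}$. We restrict
$w=v^{(2)}-v^{(1)}$ and $\pi=p^{(2)}$ to $\overline\Om\cap\{|x|<\varrho\}$ and extend
them by zero. They are smooth on $\overline\Om\times\R$. The point $(d/2,0,0)\in\Om$
belongs to the support of $\rot w(\cdot,t)$ for every $t$.

It remains to extend the first flow. We choose a branch of $\Psi$ in the disc
$\{|x'|<2\varrho\}$ and a cut-off function $\chi(x')$ supported in this disc and equal
to $1$ for $|x'|\le\varrho$. We set $v=V[\chi\Psi]$, where $V$ refers to the translated
axis. Then $v$ is smooth and divergence-free in $\R^3$, $|Dv|^2\ge s_0$, and $v=v^{(1)}$
for $|x|<\varrho$. Let $F$ be the force of $(v,0)$. Then $(v,0)$ and $(v+w,\pi)$ are the
required flows.

If $\mu$ extends smoothly to $0$, we can instead write $v^{(1)}=\rot\mathbf A$ in
$\{|x|<2\varrho\}$ and take $v=\rot(\widetilde\chi\mathbf A)$, where $\widetilde\chi$ is
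supported in this ball and equals $1$ for $|x|\le\varrho$. Then both flows and $F$
vanish outside $\mathcal U$. $\blacksquare$

\section{Proof of Theorem 3}

We repeat Sections 2.4 and 2.5 with
$$
\cN(U)=(k^4W)^{-1}N'(\Psi)\psi .
$$
This amounts to replacing $S'(\cD\Psi+h\cD\psi)$ by $S'(\cD\Psi)$ and
$\Delta(\Psi+\psi)$ by $\Delta\Psi$ in (2.9). The limits of $\mathcal G_P$ are unchanged,
so (P) holds with the same operators $\cT_A$. Moreover
$\cN(0)=(k^4W)^{-1}\mathcal L\psi_0$ is negligible by Lemma 2. Section 2.5 uses no other
property of $\cN$. Hence we obtain (2.1) with the equation replaced by
$N'(\Psi)\psi=0$.

As in Section 2.1, the field $w=(\nabla^\perp\psi,0)$ solves (1.3) with $v=V[\Psi]$ and
a pressure $\pi$ vanishing for $r\ge R$. The localization of Section 3 gives the first
assertion.

Let $\varphi_*$ be the maximum in (1.5). Since $(w,\pi)$ vanishes near
$\overline\Gamma\times[0,T]$, the right-hand side of (1.6) is $O(s^me^{2s\varphi_*})$.
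On the other hand, $w(x,t_0)\ne0$ at some $x\in\Om$. By (1.5) and continuity, the
left-hand side is at least $ce^{2s(\varphi_*+c)}$ with some $c>0$. So (1.6) fails for
large $s$. $\blacksquare$

\section{Concluding Remarks}

\noindent
{\bf 5.1. Why the Newtonian law is exceptional}

For $\kappa=0$ the symbol is $(\la^2-1)(i\omega-\mu(\la^2-1))$. This factorization
corresponds to the decomposition into an elliptic and a parabolic equation used in
\cite{ILY}. Two roots meet at $\omega=0$, but both are smooth there. For a small
$\kappa\ne0$ of either sign, the crossing splits into branch points, and Lemma 1 places
one of them at a real frequency. Near it, the logarithm of the decay rate gains about
$\sqrt\ell$ across a layer of thickness $\ell$. The thicknesses of our layers are
summable while their square roots are not. This is why a solution can die out within a
finite distance.

\medskip\noindent
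{\bf 5.2. Boundary conditions and the force}

As in the continuation problem of \cite{BIY} and \cite{ILY}, nothing is prescribed on
$\pa\Om\setminus\Gamma$ or at the initial time. Our two flows have different boundary
values near $x_0$ and different initial values. We do not prove non-uniqueness under the
no-slip condition on the whole of $\pa\Om$. In particular we make no claim about the
controllability of (1.1), and we do not treat the inverse source problem with data
$v(\cdot,t_0)$. The common force is constructed together with the flows, so that our
theorems do not exclude uniqueness for special forces, such as analytic ones.

\section{Appendix. Proof of Lemma 3}

Multiplying an argument of $\cB$ by a non-zero scalar does not affect the zeros of $b_j$.
We denote such proportionality by $\parallel$.

\smallskip\noindent
{\bf First Step: the limit $\ep=0$.}
In the limit we have $\kappa_1=0$ and $\xi_j=\bn_j$, and $e$ is $(1,0)$ or $(0,1)$. Let
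$\xi=(c,s)$ be a unit vector with $\xi\cdot\bn_j\ge0$. Then
$$
\cD q\parallel(c^2-is,\ c(s+i)).
$$
For $j=1$ we have $\cD\zeta_1\parallel(1,-i)$ and $\cD(\xi+\bn_1)\parallel(c,s)$. For
$j=2$ we have $\cD\zeta_2\parallel(1,0)$ and $\cD(\xi+\bn_2)\parallel(-s,c)$. The values
of $\cB$ on these vectors are as follows:
$$
\begin{array}{c|c|c}
 & e=(1,0) & e=(0,1)\\ \hline
j=1 & (1+c)(c-is)^2+2c & i\bigl((1+c)(c-is)^2-2c\bigr)\\
j=2 & -2sc^2+i(1+2s^2) & c\,(c^2-s^2-2is)
\end{array}
$$
In the first row $c\ge0$, and both entries have modulus at least $1-c$. The first entry
equals $4$ at $c=1$. In the second row $s\ge0$. The first entry never vanishes, and the
second vanishes only for $c=0$.

So a zero occurs only if $e=(0,1)$ and $\xi=\bn_j$. By compactness it suffices to treat
the case $\mu'(s_0)>0$ with $\xi$ in a small fixed neighborhood of $\bn_j$. In this case
Lemma 1 gives
\begin{equation}
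e=(e_1,e_2)=(-\ep,1)+O(\ep^2). \tag{6.1}
\end{equation}

\smallskip\noindent
{\bf Second Step: $j=2$ and $\xi$ near $\bn_2$.}
Let $h=[\xi]_1$. We have $\cD\zeta_2\parallel(1,0)$ exactly. As
$(\ep,\xi)\to(0,\bn_2)$,
$$
\cD q\parallel\bigl(1,\,h(i-1+o(1))\bigr),\qquad
\cD(\xi+\xi_2)\parallel\bigl(1,\,h(-1+o(1))\bigr).
$$
The value of $\cB$ on these vectors is
$$
e_1(3+\kappa_1e_1^2)+h\,(i-2+o(1)).
$$
The first term is real, and it is non-zero by (6.1). If $h\ne0$, the second term has a
non-zero imaginary part. Hence $b_2(\xi)\ne0$.

\smallskip\noindent
{\bf Third Step: $j=1$ and $\xi$ near $\bn_1$.}
Let $d=\ep+|\xi-\bn_1|$. We use the identity
$$
2\cD\zeta=([\zeta]_1+i[\zeta]_2)^2(1,-i)+([\zeta]_1-i[\zeta]_2)^2(1,i).
$$
Together with (2.10), it gives
\begin{equation}
\cD\zeta_{\pm1}\parallel(1,\mp i)+O(\ep^2),\qquad \cD q\parallel(1,i)+O(d^2). \tag{6.2}
\end{equation}
Moreover $\cD(\xi+\xi_1)\parallel Z:=(1,\,[\xi]_2+\ep+O(d^2))$. By (6.1),
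$$
\cB((1,-i),(1,i),Z)=4\,e\cdot Z+O(\ep^2)=4[\xi]_2+O(d^2).
$$
Hence $b_1(\xi)=0$ implies $|[\xi]_2|\le Cd^2$. Since $||\xi|-1|\le C_1\ep$, we also have
$d\le C(\ep+|[\xi]_2|)$. As $d$ is small, it follows that $d\le C_2\ep$ and
$|[\xi]_2|\le C_2\ep^2$.

For such $\xi$ we have $[\xi-\xi_1]_2=-\ep+O(\ep^2)\ne0$. So $\cD(\xi-\xi_1)$ is a
non-zero multiple of a real unit vector $Z'$, and
$$
\cB((1,i),(1,i),Z')=2(e_1+ie_2)([Z']_1+i[Z']_2)+O(\ep^2)
$$
has modulus $2+O(\ep^2)$. By (6.2) we conclude that $b_{-1}(\xi)\ne0$. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, Non-unicit\'e du probl\`eme de Cauchy,
Ann. of Math. 117 (1983), 77--108.

\bibitem{BCD} M. Badra, F. Caubet and J. Dard\'e, Stability estimates for
Navier-Stokes equations and application to inverse problems, arXiv:1609.03819.

\bibitem{BIY} M. Bellassoued, O. Imanuvilov and M. Yamamoto, Carleman estimate for
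the Navier-Stokes equations and an application to a lateral Cauchy problem,
Inverse Problems 32 (2016), 025001.

\bibitem{CLMT} P. de Carvalho, J. L\'{\i}maco, D. Menezes and Y. Thamsten, Local null
controllability of a class of non-Newtonian incompressible viscous fluids,
arXiv:2307.04064.

\bibitem{Co} P. Cohen, The non-uniqueness of the Cauchy problem,
O.N.R. Technical Report 93, Stanford University, 1960.

\bibitem{CL} J.-M. Coron and P. Lissy, Local null controllability of the
three-dimensional Navier-Stokes system with a distributed control having two vanishing
components, Invent. Math. 198 (2014), 833--880.

\bibitem{Fab} C. Fabre, Uniqueness results for Stokes equations and their consequences
in linear and nonlinear control problems, ESAIM Control Optim. Calc. Var. 1 (1996),
267--302.

\bibitem{FL} C. Fabre and G. Lebeau, Prolongement unique des solutions de l'\'equation
de Stokes, Comm. Partial Differential Equations 21 (1996), 573--596.

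\bibitem{FGIP} E. Fern\'andez-Cara, S. Guerrero, O. Yu. Imanuvilov and J.-P. Puel, Local
exact controllability of the Navier-Stokes system, J. Math. Pures Appl. 83 (2004),
1501--1542.

\bibitem{FLM} E. Fern\'andez-Cara, J. L\'{\i}maco and S. B. de Menezes, Theoretical and
numerical local null controllability of a Ladyzhenskaya-Smagorinsky model of turbulence,
J. Math. Fluid Mech. 17 (2015), 669--698.

\bibitem{Gr} M. Gromov, Partial Differential Relations, Springer, Berlin, 1986.

\bibitem{GT} S. Guerrero and T. Takahashi, Controllability to trajectories of a
Ladyzhenskaya model for a viscous incompressible fluid, C. R. Math. Acad. Sci. Paris
359 (2021), 719--732.

\bibitem{Ho} L. H\"ormander, Non-uniqueness for the Cauchy problem, Lecture Notes in
Math. 459, Springer, Berlin, 1975, 36--72.

\bibitem{ILY} O. Y. Imanuvilov, L. Lorenzi and M. Yamamoto, Carleman estimate for the
Navier-Stokes equations and applications, arXiv:2107.04495.

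\bibitem{LW} C.-L. Lin and J.-N. Wang, Quantitative uniqueness estimates for the
generalized non-stationary Stokes system, Appl. Anal. 101 (2022), 3591--3611.

\bibitem{MNRR} J. M\'alek, J. Ne\v{c}as, M. Rokyta and M. R\r{u}\v{z}i\v{c}ka, Weak and
Measure-valued Solutions to Evolutionary PDEs, Chapman \& Hall, London, 1996.

\bibitem{Me} G. M\'etivier, Counterexamples to Holmgren's uniqueness for analytic non
linear Cauchy problems, Invent. Math. 112 (1993), 217--222.

\bibitem{Pl} A. Pli\'s, A smooth linear elliptic differential equation without any
solution in a sphere, Comm. Pure Appl. Math. 14 (1961), 599--617.

\end{thebibliography}

\end{document}
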